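# MYCIELSKI'S INEQUALITY FOR COSET PARTITIONS OF NON-SOLVABLE GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mycielski's inequality says that if a group is partitioned into $k$ cosets, one of which has index $\prod p^{a_p}$, then $k\ge 1+\sum a_p(p-1)$. It is known for solvable groups and for cosets of subnormal subgroups. We prove that it holds in every group, with the sharp coefficients $p-1$, once the primes below an absolute constant are left out of the sum. We also prove it with no primes left out for every finite group whose composition factors avoid a fixed finite set of simple groups. Both results extend to exact $m$-covers. As a consequence we determine asymptotically, over all groups, the largest possible number of prime divisors of an index in a partition into $k$ cosets.

## 1. Introduction

For a positive integer $n$ put
$$f(n)=\sum_p v_p(n)(p-1),$$
where $v_p(n)$ is the exponent of the prime $p$ in $n$. Mycielski [MS] conjectured in 1966 that whenever an abelian group $G$ is the disjoint union of cosets $a_1H_1,\dots,a_kH_k$, one has
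$$k\ge 1+f([G:H_i]),\qquad i=1,\dots,k. \tag{$\dagger$}$$

Znám [Z] proved this for the integers, and Korec [K] for normal subgroups of any group. Partitions into cosets of arbitrary subgroups were then taken up by Korec and Znám [KZ]. Berger, Felzenbaum and Fraenkel [BFF] proved $(\dagger)$ for finite solvable groups, and Sun [S1] proved it for subnormal subgroups.

Sun [S2] also treated *exact $m$-covers*, namely finite families of cosets covering each element exactly $m$ times. He obtained $k\ge m+f([G:H_i])$ when the subgroups are subnormal, and also when the quotient of $G$ by the core of $H_i$ is solvable. See [S3] for a survey.

As far as we know, the validity of $(\dagger)$ without solvability or subnormality has remained open. There has been recent progress on neighbouring questions: see [Sa] for complements of unions of cosets, and [GM], [M], [OH] for the Herzog–Schönheim conjecture.

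Our main result, Theorem 9.2, settles the problem for all large primes. There is an absolute constant $p_0$ such that every exact $m$-cover of every group satisfies
$$k\ \ge\ m+\sum_{p>p_0}v_p([G:H_i])(p-1),\qquad i=1,\dots,k.$$
None of the coefficients $p-1$ can be increased. Moreover, there is a finite set $\mathcal E$ of simple groups such that the full inequality holds whenever the quotient of $G$ by the core of $H_i$ has no composition factor in $\mathcal E$.

This falls short of $(\dagger)$ for all groups, since we have not shown that $\mathcal E$ may be taken to be empty. What remains is a finite question about finitely many simple groups, and we know of no group for which the inequality fails.

Averaging a partition over a normal subgroup produces a cover of the quotient by cosets with positive weights. The same fibre counts appear in [M] and [OH]. For such weighted covers the inequality is preserved under extensions, so only simple groups need be considered, and we use their classification. Most simple groups have no subgroup of small index and are dealt with by comparing sizes. That leaves the alternating groups and the groups $\mathrm{PSL}_n(q)$, where the main work lies.

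For these we show that a cover with few members missing the identity must contain a large part of a simple partition into cosets of minimal index. This allows a descent to a stabilizer. For alternating groups we encode the large members in a matrix and decompose it into permutations. This is close in spirit to the use of Birkhoff's theorem by Ellis, Friedgut and Pilpel [EFP]. For linear groups we must also allow for partitions which mix stabilizers of points with stabilizers of hyperplanes.

The sections are as follows.

1. *Introduction.*
2. *Generalities about weighted covers.*
3. *Simple groups of large minimal degree.*
4. *Alternating groups.*
5. *Generalities about linear groups.*
6. *The projective line.*
7. *The projective plane.*
8. *Higher dimensions.*
9. *Mycielski's inequality.*
10. *An example.*

## 2. Generalities about weighted covers

We will often use that $f(ab)=f(a)+f(b)$ and $f(a)\le a-1$. In particular $f(a)\le f(b)$ when $a$ divides $b$.

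Until Section 9 all groups are finite. Cosets are left cosets, and $\mu(X)=|X|/|G|$ for $X\subseteq G$. All implied constants are absolute.

**2.1. Definition.** A *weighted cover* $\mathcal C$ of $G$ is a finite family of cosets $C_i=a_iH_i$, called its *members*, with real weights $w_i>0$ such that
$$\sum_i w_i1_{C_i}=1 .$$
A member is *inner* if it contains the identity and *outer* otherwise. We write $t(\mathcal C)$ for the number of outer members, and $N(\mathcal C)$ for the least common multiple of the indices of the inner members. We call $G$ a *Mycielski group* if
$$t(\mathcal C)\ge f(N(\mathcal C))$$
for every weighted cover $\mathcal C$ of $G$.

Every weight is at most $1$, and the inner weights add up to $1$. Two members whose weights add up to more than $1$ are disjoint. Applying an automorphism of $G$, or the map $x\mapsto x^{-1}$, changes neither $t$ nor $N$.

A cover is *proper* if no member equals $G$. If $N(\mathcal C)>1$, we may delete the members equal to $G$ and rescale the remaining weights. This gives a proper cover with the same $t$ and $N$.

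For a subgroup $L$, let $\mathcal C|_L$ be the weighted cover of $L$ formed by the nonempty sets $C_i\cap L$, with unchanged weights.

**2.2. Proposition.** *If exactly $r$ members of $\mathcal C$ are disjoint from $L$, then*
$$t(\mathcal C)=r+t(\mathcal C|_L),\qquad N(\mathcal C)\ \text{ divides }\ [G:L]\,N(\mathcal C|_L).$$
*In particular, if $L$ is a Mycielski group and $r\ge[G:L]-1$, then $t(\mathcal C)\ge f(N(\mathcal C))$.*

*Proof.* The first equality is clear. For an inner member $H$, the index $[G:H]$ divides $[G:H\cap L]=[G:L][L:H\cap L]$. The last assertion follows since $f([G:L])\le[G:L]-1$. ∎

**2.3. Proposition.** *Let $R$ be normal in $G$. The images of the members of $\mathcal C$, with weights $w_i/[R:R\cap H_i]$, form a weighted cover $\mathcal C/R$ of $G/R$, and*
$$t(\mathcal C)=t(\mathcal C|_R)+t(\mathcal C/R),\qquad N(\mathcal C)\ \text{ divides }\ N(\mathcal C|_R)\,N(\mathcal C/R).$$
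*Consequently, a group whose composition factors are Mycielski groups is a Mycielski group.*

*Proof.* A member $C_i$ occupies the proportion $1/[R:R\cap H_i]$ of each coset of $R$ that it meets. Averaging $\sum w_i1_{C_i}=1$ over these cosets gives the first assertion. The image of a member is outer precisely when the member is disjoint from $R$. Finally, $[G:H]=[R:R\cap H][G:HR]$ for every subgroup $H$. ∎

For a nontrivial group $G$, let $d=d(G)$ be the least index of a proper subgroup.

**2.4. Lemma.** *Let $\mathcal C$ be a proper cover, and put $e=t(\mathcal C)-(d-1)$. The numbers $s_i=1-dw_i\mu(C_i)$ are nonnegative, and*
$$\sum_{i\ \mathrm{outer}}s_i\le e .$$
*In particular $t(\mathcal C)\ge d-1$.*

*Proof.* We have $\sum_i w_i\mu(C_i)=1$. The inner members contribute at most $1/d$ to this sum, so the outer ones contribute at least $1-1/d$. ∎

**2.5. Corollary.** *If $f(|G|)\le d(G)-1$, then $G$ is a Mycielski group. In particular, groups of prime order, and hence all solvable groups, are Mycielski groups.*

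The next lemma finds members of weight close to $1$ when $t$ is well below $2d$.

**2.6. Lemma.** *Suppose that $G$ has no subgroup of index strictly between $d$ and $2d$. Let $\mathcal C$ be a proper cover and let $0<\gamma<1/2$. Then at least*
$$2d-t(\mathcal C)-2/\gamma$$
*outer members have index $d$ and weight at least $1-\gamma$.*

*Proof.* The function $h=\sum_{i\ \mathrm{inner}}w_i1_{C_i}$ has mean at most $1/d$. Hence $h\le\gamma$ outside a set of measure at most $1/(\gamma d)$. A point where $h\le\gamma$ lies either in two outer members or in one of weight at least $1-\gamma$.

Put $c_i=2$ if $w_i\ge1-\gamma$, and $c_i=1$ otherwise. Then
$$\sum_{i\ \mathrm{outer}}c_i\mu(C_i)\ge 2-\frac2{\gamma d}.$$
The members to be counted contribute $2/d$ each to this sum. Every other outer member contributes at most $1/d$. ∎

For a nonempty set $Y\subseteq G$, write $\delta(C,Y)=|C\cap Y|/|Y|$ for the *density* of $C$ in $Y$. Every weighted cover satisfies
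$$\sum_i w_i\,\delta(C_i,Y)=1. \tag{2.7}$$
If a coset $C$ of $K$ meets a coset $Y$ of $L$, then $\delta(C,Y)=1/[L:L\cap K]$, and $C\subseteq Y$ if and only if $K\le L$. We say that $Y$ is *occupied* if it contains a member of the cover.

Finally, when $G$ acts transitively on a set, we put
$$Y_{ab}=\{x\in G: xa=b\}.$$
This is a coset of the stabilizer $G_a$. We call $a$ its *source* and $b$ its *target*. For $b\ne a$, both $Y_{ab}$ and $Y_{ba}$ are disjoint from $G_a$.

## 3. Simple groups of large minimal degree

We use the standard order formulas and minimal permutation degrees of the groups of Lie type. See [KL, Chapter 5] and [GMPS, Table 4].

**3.1. Proposition.** *All but finitely many simple groups of Lie type, other than the groups $\mathrm{PSL}_n(q)$, are Mycielski groups.*

*Proof.* By 2.5 it suffices to check that $f(|S|)=o(d(S))$ as $|S|\to\infty$.

For $S=\mathrm{PSU}_n(q)$, $n\ge3$, the order divides $q^{n(n-1)/2}\prod_{i=2}^n(q^i-(-1)^i)$. Each factor in the product is $q+1$ times an integer at most $q^{i-1}$. Hence $f(|S|)=O(n^2q+q^{n-1})$. On the other hand, $d(S)\gg q^3$ for $n=3$, and $d(S)\gg q^{2n-4}$ for $n\ge4$.

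For a symplectic or orthogonal group of dimension $2r$ or $2r+1$, the order divides $q^{r^2}\prod_{i=1}^r(q^i-1)(q^i+1)$. Hence $f(|S|)=O(r^2q+q^r)$. Here $d(S)\gg q^3$ for $\mathrm{PSp}_4(q)$, and $d(S)\gg q^{2r-2}$ for $r\ge3$.

The Suzuki group ${}^2B_2(q)$ has order $q^2(q-1)(q+\sqrt{2q}+1)(q-\sqrt{2q}+1)$. Thus $f(|S|)=O(q)$, while $d(S)=q^2+1$.

The order of any other exceptional group divides a bounded power of $q$ times a product of boundedly many values at $q$ of cyclotomic polynomials. For $G_2$ and ${}^2G_2$ these polynomials have degree at most $2$, and $d(S)\gg q^3$. For the remaining types they have degree at most $8$, and $d(S)\gg q^9$. ∎

## 4. Alternating groups

For $n\ge100$, every proper subgroup of $A_n$ other than a point stabilizer has index at least $\binom n2$ [DM, Theorem 5.2A].

**4.1. Lemma.** *Let $n\ge100$, and let $\mathcal C$ be a weighted cover of $A_n$ with $N(\mathcal C)>1$ and $t(\mathcal C)\le n^2/100$. Then some point stabilizer is disjoint from at least $0.9n$ members.*

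*Proof.* We may suppose that $\mathcal C$ is proper. Let $W_{ab}$ be the total weight of the members equal to $Y_{ab}$. The other members have total weight at most $t(\mathcal C)+1$, so
$$\frac1n\sum_{a,b}W_{ab}\ \ge\ 1-\frac{t(\mathcal C)+1}{\binom n2}\ \ge\ 0.97. \tag{4.1.1}$$

For every even permutation $x$ we have $\sum_aW_{a,xa}\le1$. Given an odd permutation, interchange the images of the two points that contribute least to this sum. The result is even and retains at least the proportion $1-2/n$ of the sum. Therefore
$$\sum_aW_{a,xa}\le\frac n{n-2}\qquad\text{for all }x\in S_n .$$

Let $\Delta$ be the largest number of nonzero entries in a row or column of $W$. By König's edge-colouring theorem, the support of $W$ is a union of $\Delta$ matchings, each of which extends to a permutation. Thus $\sum_{a,b} W_{ab}\le\Delta n/(n-2)$, and (4.1.1) gives $\Delta\ge0.97(n-2)$.

Suppose that row $a$ or column $a$ has $\Delta$ nonzero entries. Its off-diagonal entries give at least $\Delta-1\ge0.9n$ members disjoint from the stabilizer of $a$. ∎

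A single application of this lemma loses a little against the value $n-1$. We recover the loss from the even degrees met during the descent.

**4.2. Proposition.** *For all sufficiently large $n$, the group $A_n$ is a Mycielski group.*

*Proof.* Suppose that a weighted cover has $t<f(N)$. Since $v_p(n!)\le n/(p-1)$, we have $f(N)\le n\pi(n)=o(n^2)$, where $\pi(n)$ counts the primes up to $n$. We may thus assume that $t\le n^2/400$.

Restrict the cover to the stabilizer supplied by 4.1, and repeat. This is possible as long as the current degree is at least $n/2$ and the current value of $N$ exceeds $1$. Each step removes at least $0.45n$ outer members. Hence the process stops after $j\le n/180$ steps, and it stops because the current value of $N$ is $1$. By 2.2,
$$N\ \text{ divides }\ n(n-1)\cdots(n-j+1),\qquad t\ge0.9\,j(n-j)\ge0.89\,jn .$$

If $j\le1$, then $N$ divides $n$, and 2.4 gives $t\ge n-1\ge f(N)$.

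If $j\ge2$, at least $j/3$ of the numbers $n,\dots,n-j+1$ are even. Since $f(2r)\le r$, we obtain
$$f(N)\le jn-\frac j3\cdot\frac n2=\frac56\,jn<t .$$
Both cases contradict our assumption. ∎

## 5. Generalities about linear groups

In Sections 5–8 we let
$$G=\mathrm{PSL}_n(q),\qquad [r]=\frac{q^r-1}{q-1},\qquad d=[n],\qquad D=[n-1].$$
We always assume that $d$ exceeds a sufficiently large absolute constant. This excludes only finitely many groups.

**5.1. Known facts.** We need the following information on subgroups.

(i) With finitely many exceptions, the least index of a proper subgroup of $\mathrm{PSL}_r(q)$ is $[r]$ [KL, Table 5.2.A].

(ii) Let $n$ be odd. A proper subgroup of $G$ fixing no point and no hyperplane has index at least $100d$. If $n=3$, such a subgroup has order $O(q^4)$. For $n=3$ this is read from [BHR, Tables 8.3 and 8.4]. For $n\ge5$ it follows from the orders of the geometric maximal subgroups [KL, Chapter 4] and Liebeck's theorem [L] that the other maximal subgroups have order at most $\max(q^{3n},(n+2)!)$.

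(iii) By Dickson's classification [H, II.8], a subgroup $M$ of $\mathrm{PGL}_2(q)$ not containing $\mathrm{PSL}_2(q)$ satisfies one of the following:

- it fixes a point of the projective line;
- it lies in a dihedral group of order $2(q\pm1)$;
- it lies in a conjugate of $\mathrm{PGL}_2(q_0)$, with $q_0\le\sqrt q$;
- it has order at most $60$.

We will use two consequences of (iii), for large $q$. First, $|M_a|\le q$ for each point $a$ moved by $M$. Second, either $M$ fixes a point and contains all the unipotent elements fixing it, or $|M|=O(q^{3/2})$.

The first consequence is immediate from the list. For the second, suppose that $M$ fixes a point and that its unipotent part $V$ is neither trivial nor the whole of $\mathbb F_q$. Then $V$ is a vector space over the subfield $\mathbb F_{q_0}$ generated by the multipliers of $M$. Hence $|M|\le(q/q_0)(q_0-1)<q$.

**5.2. Lemma.** *For even $r\ge4$, put $M_r=q^{r(r+1)/2}(q-1)^r\prod_{i=2}^r[i]$. As $[r]\to\infty$,*
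$$f(M_r)\le\Big(\frac q{q^2-1}+o(1)\Big)[r].$$
*In particular, $G$ is a Mycielski group if $n\ge4$ is even.*

*Proof.* The powers of $q$ and $q-1$ contribute $O(r^2q)$. For even $i$, the factorization $[i]=[i/2](q^{i/2}+1)$ gives $f([i])=O(q^{i/2})$. All these terms together are $o([r])$. The odd values of $i$ contribute at most
$$[r-1]+[r-3]+\dots\le[r](q^{-1}+q^{-3}+\cdots).$$
Since $|\mathrm{PSL}_r(q)|$ divides $M_r$ and $q/(q^2-1)\le2/3$, the last assertion follows from 2.5. ∎

The following reduction will be used in each remaining case.

**5.3. Reduction.** Let $n=2$ or let $n$ be odd. By 5.1, the subgroups of index $d$ are the stabilizers of points and hyperplanes, and every other proper subgroup has index at least $2d$.

The stabilizers are solvable if $n=2$. Otherwise their only nonabelian composition factor is $\mathrm{PSL}_{n-1}(q)$. They are therefore Mycielski groups, by 2.5 for $n=2$, by 5.2 for odd $n\ge5$, and by 6.1 below for $n=3$.

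Suppose that $G$ is not a Mycielski group, and take a proper cover with $t<f(N)$. Then
$$e=t-(d-1)<f(|G|/d).$$
By 2.2, we obtain a contradiction once we find a subgroup of index $d$ that is disjoint from $d-1$ members. In particular, it suffices to find a partition of $G$ into $d$ cosets of index $d$ in which every coset not containing $1$ is occupied.

For the rest of this section $n$ is odd.

**5.4. Lemma.** *If $Y$ is a coset of index $d$ and $C$ is a coset of a proper subgroup, with $C\not\subseteq Y$, then $\delta(C,Y)\le1/D$.*

*Proof.* By duality, suppose that $Y$ is a coset of a point stabilizer $G_a$. We may assume that $C=cK$ meets $Y$, so that $K$ moves $a$.

Let $L\cong\mathbb F_q^{\,n-1}\rtimes\mathrm{SL}_{n-1}(q)$ be the image in $G$ of the stabilizer of a vector spanning $a$. It is transitive on the other points and contains the transvections with centre $a$. If $K$ contained $L$, it would be transitive and contain all transvections, so it would equal $G$. Thus $K\cap L$ is proper in $L$.

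If the image of $K\cap L$ in the perfect group $\mathrm{SL}_{n-1}(q)$ is proper, then $[L:K\cap L]\ge D$ by 5.1(i). Otherwise $K\cap L$ meets the irreducible module $\mathbb F_q^{\,n-1}$ trivially, and its index is $q^{n-1}\ge D$. Finally, $[G_a:K_a]\ge[L:K\cap L]$. ∎

A coset of index $d$ is of *point type* $Y_{ab}$ or of *hyperplane type* $Y_{\pi\ell}$. The group $G$ is doubly transitive on points and on hyperplanes. Hence pairwise disjoint cosets of the same type have a common source or a common target.

The group is also transitive on incident and on nonincident point-hyperplane pairs. Hence
$$Y_{ab}\cap Y_{\pi\ell}=\varnothing\iff\text{exactly one of }a\in\pi,\ b\in\ell\text{ holds}. \tag{5.5}$$
Moreover,
$$\bigsqcup_{b\in\ell}Y_{ab}=\{x:xa\in\ell\}=\bigsqcup_{\pi\ni a}Y_{\pi\ell},$$
and the complement of this set has two similar decompositions. Thus each of the families
$$\{Y_{ab}:b\notin\ell\}\cup\{Y_{\pi\ell}:\pi\ni a\},\qquad \{Y_{ab}:b\in\ell\}\cup\{Y_{\pi\ell}:\pi\not\ni a\} \tag{5.6}$$
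is a partition of $G$ into $d$ cosets of index $d$.

**5.7. Lemma.** *Let $\mathcal H$ consist of at least $0.6d$ pairwise disjoint cosets of index $d$. After applying duality and inversion if necessary, its cosets of point type are the $Y_{ab}$, $b\in B$, for one point $a$ and a set $B$ with $|B|\ge0.3d$. Furthermore, one of the following holds:*

(i) *at most $4(q+1)$ cosets in $\mathcal H$ are of hyperplane type;*

(ii) *$n\ge5$ and $\mathcal H$ is contained in one of the partitions* (5.6).

*Proof.* Duality lets us assume that at least half of the cosets are of point type. Inversion lets us assume that these have a common source. This proves the first assertion.

Suppose that the cosets of hyperplane type have a common source. By (5.5), either all their targets contain $B$ or all their targets avoid $B$. At most one hyperplane contains $B$, because two hyperplanes meet in $[n-2]\le d/4$ points.

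A random hyperplane contains a given point with probability $D/d$. It contains two given points with probability $[n-2]/d\le(D/d)^2$. Thus the size of its intersection with $B$ has mean $|B|D/d$ and variance at most this mean. By Chebyshev's inequality, the number of hyperplanes avoiding $B$ is at most
$$\frac{d^2}{|B|D}\le4(q+1).$$
So (i) holds.

Suppose instead that they have a common target $\ell$. By (5.5), either $B$ avoids $\ell$ and all their sources contain $a$, or $B\subseteq\ell$ and none of their sources contains $a$. Hence $\mathcal H$ lies in a partition (5.6). When $n=3$ we have $|B|>q+1$, so only the first alternative is possible, and it gives (i). ∎

## 6. The projective line

**6.1. Proposition.** *For all sufficiently large $q$, the group $G=\mathrm{PSL}_2(q)$ is a Mycielski group.*

*Proof.* Here $d=q+1$. If $q$ is odd, one of $q\pm1$ is divisible by $4$ and the other by $2$, so
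$$f(|G|)\le f(q)+\tfrac34d+1 .$$
When $q$ is odd and not prime, $f(q)=o(q)$ and 2.5 applies. If $q$ is even, one of $q\pm1$ is divisible by $3$, so $f(|G|)\le(\frac43+o(1))d$.

We may therefore assume that $q$ is prime or even, and that the cover in 5.3 has
$$t\le1.8d,\qquad e\le0.8d .$$

Apply 2.6 with $\gamma=1/100$. It gives at least two members of index $d$ and weight at least $0.99$. They are disjoint, so after inversion we may write them as $Y_{ab_1}$ and $Y_{ab_2}$. We claim that every $Y=Y_{ab}$ with $b\ne a$ is occupied. By 5.3 this will finish the proof.

Suppose that $Y$ is not occupied, and let $C=cK$ be a member meeting it. Then $K$ moves $a$, and
$$\delta(C,Y)\le\frac1{q-1}.$$
For even $q$ this follows from $|K_a|\le q$ and $|G_a|=q(q-1)$. For prime $q$ it follows because $q$ does not divide $|K_a|$, for otherwise $K$ would contain two Sylow $q$-subgroups and equal $G$.

We now bound the total weight of the members meeting $Y$, using the two possibilities in 5.1(iii).

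If $K$ contains the full unipotent subgroup at some point, then $Ca$ omits only one point. So $C$ meets $Y_{ab_1}$ or $Y_{ab_2}$, and its weight is at most $1/100$. The outer members of this kind have total weight at most $0.018d$.

Otherwise $\mu(C)=O(q^{-3/2})$. By 2.4 there are at most $(0.8+o(1))d$ outer members of this kind.

The inner members have total weight $1$. Hence the left side of (2.7) is at most $0.818+o(1)$, a contradiction. ∎

## 7. The projective plane

In this section $n=3$, so $d=q^2+q+1$ and $D=q+1$. Lemma 5.4 alone is not enough here, and we must identify the cosets whose density is close to $1/D$.

**7.1. Lemma.** *Let $C=cK$ be a coset of a proper subgroup, not contained in $Y_{ab}$. Then either $\delta(C,Y_{ab})=O(q^{-2})$, or $K$ stabilizes a line through $a$ and is transitive on its points.*

*In the latter case $Ca$ is a line, and $\delta(C,Y_{ab'})$ has the same value, at most $1/(q+1)$, for all $b'\in Ca$.*

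*Proof.* Assume that $C$ meets $Y_{ab}$. Then $K$ moves $a$, and the density is $1/[G_a:K_a]$.

If $K$ fixes no point and no line, the density is at most $d\mu(C)=O(q^{-2})$, by 5.1(ii). If $K$ fixes a point, or a line not through $a$, then $[G_a:K_a]\ge q^2$.

Finally, suppose that $K$ stabilizes a line $\pi\ni a$ and is intransitive on it. The group $G_a\cap G_\pi$ has index $q+1$ in $G_a$ and induces on $\pi$ a group of order $q(q-1)$. By 5.1(iii), $K_a$ induces a group of order at most $q$. Thus $[G_a:K_a]\ge q^2-1$.

The last assertion follows from the formula for the density and 5.4. ∎

**7.2. Proposition.** *For all sufficiently large $q$, the group $G=\mathrm{PSL}_3(q)$ is a Mycielski group.*

*Proof.* Take a cover as in 5.3. Since $|G|/d$ divides $q^3(q-1)^2(q+1)$, we have $e\le6q$.

By 2.6 with $\gamma=1/q$, at least $d-8q$ outer members have index $d$ and weight at least $1-1/q$. They are pairwise disjoint. By 5.7 we may suppose that they include
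$$Y_{ab},\quad b\in B,\qquad\text{where }|B|\ge d-13q .$$

There are at most $19q$ other outer members. Call one of these *significant* if its weight exceeds $1/q$. A significant member $C$ is disjoint from every $Y_{ab}$ with $b\in B$. Therefore
$$Ca\cap B=\varnothing,\qquad |Ca|\le13q. \tag{7.2.1}$$

Let $Y$ be an unoccupied coset of index $d$ which does not contain $1$ and is disjoint from all $Y_{ab}$, $b\in B$. The inner members and the non-significant outer members meeting $Y$ have total weight at most $20$. By 5.4, they contribute $O(1/q)$ to (2.7). The significant members of density $O(q^{-2})$ in $Y$ also contribute $O(1/q)$ in total. We will disregard all these members, at the cost of an error $O(1/q)$.

Call a significant member $cK$ *linear* if $K$ stabilizes a line through $a$ and is transitive on its points. For a line $\ell$, put
$$\beta(\ell)=\sum w_i\,\delta(C_i,Y_{ab}),$$
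where the sum is over the linear members with $C_ia=\ell$, and $b$ is any point of $\ell$. By 7.1 this does not depend on $b$, and each term is at most $1/(q+1)$.

If $\beta(\ell)>0$, then $\ell$ avoids $B$. There are at most $13$ such lines, because $14$ lines cover at least $14(q+1)-91>13q$ points. From (2.7) and 7.1 we obtain
$$\sum_{\ell\ni b}\beta(\ell)\le1\quad\text{for every }b, \tag{7.2.2}$$
$$\sum_{\ell\ni b}\beta(\ell)\ge\frac{59}{60}\quad\text{if }b\ne a\text{ and }Y_{ab}\text{ is unoccupied}. \tag{7.2.3}$$

*Case 1: $\beta(\ell)\le29/30$ for every line $\ell$.*

Each point $b$ as in (7.2.3) lies on at least two lines with $\beta>0$. There are thus at most $78$ such points. If there are none, we are done by 5.3.

Otherwise choose one of them, say $b$. The lines through $b$ that avoid $a$ have total $\beta$ at least $1/60$. Hence at least $(q+1)/60$ linear members $C$ satisfy $a\notin Ca$. These members are disjoint from $G_a$, and none is contained in any $Y_{ab'}$. The number of members disjoint from $G_a$ is therefore at least
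$$d-1-78+\frac{q+1}{60}\ \ge\ d-1,$$
and 5.3 applies.

*Case 2: $\beta(\ell)>29/30$ for some line $\ell$.*

Every other line meets $\ell$, so it has $\beta<1/30$ by (7.2.2). For $b\notin\ell$, the sum in (7.2.3) is then at most $12/30$. Thus $Y_{ab}$ is occupied whenever $b\notin\ell$ and $b\ne a$. By 5.3 and the first partition in (5.6), it remains to show that
$$Y=Y_{\pi\ell},\qquad a\in\pi,$$
is occupied whenever $1\notin Y$.

Suppose that it is not. Since $\ell$ avoids $B$, the coset $Y$ is disjoint from all $Y_{ab}$ with $b\in B$. By the dual of 7.1, we need only consider significant members $C=cK$ meeting $Y$ for which $K$ fixes a point $a'\in\pi$ and is transitive on the lines through $a'$. For such a member,
$$\delta(C,Y)=\frac{d\mu(C)}{q+1}.$$

If $a'\ne a$, then $K_a\le G_a\cap G_{a'}$, and (7.2.1) gives
$$d\mu(C)=\frac{|Ka|\,|K_a|}{|G_a|}\le\frac{13q}{d-1}.$$
The density is then $O(q^{-2})$, and this member may be disregarded too.

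If $a'=a$, then $C\subseteq Y_{ab}$ for some $b\in\ell$, and $d\mu(C)=\delta(C,Y_{ab})$. For each $b\in\ell$, the members contained in $Y_{ab}$ satisfy
$$\sum w_i\,\delta(C_i,Y_{ab})\le1-\beta(\ell)<\frac1{30}.$$
Summing over the $q+1$ points of $\ell$ and dividing by $q+1$, we see that these members contribute less than $1/30$ to (2.7) for $Y$. That equation now gives $1\le1/30+O(1/q)$, a contradiction. ∎

## 8. Higher dimensions

**8.1. Proposition.** *If $n\ge5$ is odd and $d$ is sufficiently large, then $G=\mathrm{PSL}_n(q)$ is a Mycielski group.*

*Proof.* Take a cover as in 5.3. Since $|G|/d$ divides $M_{n-1}$, Lemma 5.2 gives
$$e\le0.7D\quad(q=2),\qquad e\le0.4D\quad(q\ge3).$$

Call an outer member *heavy* if it has index $d$ and weight greater than $1/2$. Every other outer member has $s_i\ge1/2$, in the notation of 2.4. There are thus at most $2e$ non-heavy outer members. It follows that the number of heavy members is at least
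$$t-2e=d-1-e\ge0.6d .$$

We claim that the non-heavy outer members have total weight at most $0.8D$. For $q\ge3$ this follows from the bound $2e$ on their number.

For $q=2$, a point or hyperplane stabilizer is isomorphic to the group $L$ in the proof of 5.4. Its proper subgroups therefore have index at least $D$. By 5.1(ii), every member of index other than $d$ has index at least $100d$, so $s_i\ge0.99$ for such a member. A non-heavy outer member of index $d$ has $s_i=1-w_i\ge w_i$. The total weight is therefore at most $e/0.99\le0.8D$, proving the claim.

The heavy members are pairwise disjoint, and $4(q+1)\le0.1D$. By 5.7 there is a partition of $G$ into $d$ cosets of index $d$ which includes all but at most $0.1D$ of the heavy members. It is either $\{Y_{ab}\}_b$ or one of the partitions (5.6).

Let $Y$ be a coset in this partition with $1\notin Y$, and suppose that it is unoccupied. The heavy members belonging to the partition are disjoint from $Y$. All other members, including the inner ones, have total weight at most $0.9D+1$. By 5.4 and (2.7),
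$$1\le\frac{0.9D+1}{D},$$
which is false. Hence every such $Y$ is occupied, and 5.3 applies. ∎

## 9. Mycielski's inequality

**9.1. Theorem.** *The set $\mathcal E$ of isomorphism classes of finite simple groups which are not Mycielski groups is finite, and it contains no abelian group.*

*Proof.* Apply the classification of finite simple groups, together with 2.5, 3.1, 4.2, 5.2, 6.1, 7.2 and 8.1. ∎

Choose $p_0$ so that no prime greater than $p_0$ divides the order of a group in $\mathcal E$. We now allow infinite groups.

**9.2. Theorem.** *Let $a_1H_1,\dots,a_kH_k$ be an exact $m$-cover of a group $G$, where $m\ge1$. Then all the $H_i$ have finite index. Let $J$ be a nonempty set of subscripts such that the cosets $a_jH_j$, $j\in J$, have a common point. Put*
$$N_J=\operatorname{lcm}_{j\in J}[G:H_j],\qquad R=\operatorname{core}_G\Big(\bigcap_{j\in J}H_j\Big).$$

(i) *One always has*
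$$k\ge m+\sum_{p>p_0}v_p(N_J)(p-1).$$

(ii) *If $G/R$ has no composition factor in $\mathcal E$, then $k\ge m+f(N_J)$.*

*In particular these statements apply to each individual index, by taking $J=\{i\}$.*

*Proof.* Finiteness of the indices is well known, and we recall the argument. Let $R_0$ be a normal subgroup of finite index contained in all the finite-index subgroups among the $H_i$. The number of infinite-index members containing a given point is constant on each coset of $R_0$. If it were ever positive, a coset of $R_0$ would be covered by finitely many cosets of infinite-index subgroups. This contradicts Neumann's lemma [N].

We may thus pass to $G/R_0$ and assume that $G$ is finite. After a left translation, the common point is $1$. Giving every coset weight $1/m$ produces a weighted cover $\mathcal C$ with $t(\mathcal C)=k-m$. By 2.3,
$$t(\mathcal C/R)\le k-m .$$
Also $N_J$ divides $N(\mathcal C/R)$, since $R\le H_j$ for $j\in J$.

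Apply 2.3 repeatedly along a composition series of $G/R$. We obtain weighted covers $\mathcal C_1,\dots,\mathcal C_r$ of its composition factors $S_1,\dots,S_r$ such that
$$\sum_{u=1}^r t(\mathcal C_u)\le k-m,\qquad N_J\ \text{ divides }\ \prod_{u=1}^r N(\mathcal C_u).$$
If $S_u\notin\mathcal E$, then $t(\mathcal C_u)\ge f(N(\mathcal C_u))$. If $S_u\in\mathcal E$, then $N(\mathcal C_u)$ has no prime divisor greater than $p_0$. Both assertions follow by addition. ∎

The coefficients are best possible already for $G=\mathbb Z$. Write $n=p_1\cdots p_r$ as a product of primes. Split $\mathbb Z$ into $p_1$ residue classes, split one of these into $p_2$ classes, and continue. The resulting partition has exactly $1+f(n)$ members, one of which has index $n$. Adding $m-1$ copies of $\mathbb Z$ gives an exact $m$-cover with $m+f(n)$ members.

When each prime is counted only once, the exceptional groups cost only a constant.

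**9.3. Corollary.** *There is an absolute constant $c$ such that every index $n$ occurring in a partition of any group into $k$ cosets satisfies*
$$\sum_{p\mid n}(p-1)\le k+c .$$
*The largest possible number of distinct prime divisors of such an index, over all groups and all partitions into $k$ cosets, is*
$$(2+o(1))\sqrt{k/\log k}\qquad(k\to\infty).$$

*Proof.* The first assertion follows from 9.2(i), with $c=\sum_{p\le p_0}(p-1)$. The sum of the first $r$ primes is asymptotic to $\frac12r^2\log r$, which gives the upper bound in the second assertion.

For the lower bound, use the partition of $\mathbb Z$ above, taking for $n$ the longest initial product of distinct primes with $1+f(n)\le k$. Then split classes in two until there are exactly $k$ members. Some index remains a multiple of $n$. ∎

**9.4. Question.** Is $\mathcal E$ empty?

An affirmative answer would give Mycielski's inequality in every group. Repeating a member can only increase $t$, so deciding whether a given finite group is a Mycielski group amounts to finitely many systems of linear equations and inequalities. The thresholds in our proofs are effective, but we have neither computed them nor checked the groups below them.

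## 10. An example

For linear groups we found a stabilizer of index $d$ disjoint from $d-1$ members. The following partition shows that the corresponding statement fails for alternating groups, even when the cover has very few members. This is why Section 4 descends through several stabilizers.

Let $G=A_n$, with $n\ge5$, and fix distinct points $a$ and $b$. Consider the cosets
$$Y_{ac}\quad(c\ne a,b),\qquad Z_c=\big\{x:x\{a,c\}=\{a,b\}\big\}\quad(c\ne a).$$

**10.1. Proposition.** *These $2n-3$ cosets partition $A_n$, and no point stabilizer is disjoint from more than $n-2$ of them.*

*Proof.* If $xa\notin\{a,b\}$, then $x$ lies in exactly one of the listed $Y_{ac}$ and in no $Z_c$. Otherwise $x^{-1}\{a,b\}=\{a,c\}$ for a unique $c\ne a$, and $x$ lies only in $Z_c$.

The remaining assertion follows from triple transitivity:

- The stabilizer of $a$ is disjoint from precisely the $n-2$ listed cosets $Y_{ac}$.
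- The stabilizer of $b$ is disjoint from precisely the $n-2$ cosets $Z_c$ with $c\ne b$.
- The stabilizer of any other point $c$ is disjoint from precisely $Y_{ac}$ and $Z_c$. ∎

Give all members weight $1$. The only inner member is $Z_b$, of index $\binom n2$, and
$$t=2n-4=(n-1)+(n-2)-1\ \ge\ f(n)+f(n-1)-1=f\Big(\binom n2\Big),$$
as Mycielski's inequality predicts.
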